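\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Rates for the Lattice Approximation of Stochastic Reaction Diffusion Equations with One-Sided Lipschitz Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

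\begin{abstract}
We determine the strong rate of convergence of finite differences in space for stochastic reaction diffusion equations with multiplicative noise, possibly coupled to a second variable without diffusion. The dimension is arbitrary, and the reaction term is only continuous and one-sided Lipschitz, with no bound on its growth. For noise of regularity $\alpha\in(0,1)$, where space-time white noise on an interval has $\alpha=1/2$, the error of the diffusing variable on a grid of mesh $1/n$ is $O(n^{-\alpha}\sqrt{\log n})$, uniformly in space and time. For $\alpha=1$ it is $O(n^{-1})$. In the $L^2$-norm the logarithm disappears if the local Lipschitz constant of the reaction term grows polynomially, but not in general. All these rates are optimal. Applications include the FitzHugh-Nagumo system with multiplicative white noise and equations with reflection.

\medskip\noindent\textbf{AMS Subject Classification.} Primary 60H15, 60H35, Secondary 35R60, 65C30, 65M06.
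\end{abstract}

\section{Introduction}

Reaction diffusion equations with noise are routinely simulated by finite differences. The models of interest often combine a drift that is not Lipschitz continuous with a noise that is both multiplicative and rough, and the available error estimates do not cover this combination. This article concerns the system
\begin{equation}\label{eq:SRDE}
\begin{split}
\mathrm{d}v&=\big[\Delta v+\phi_1(\xi,v,w)\big]\dd t+b_1(\xi,v,w)\,R_1\dd W_1,\\
\mathrm{d}w&=\phi_2(\xi,v,w)\dd t+b_2(\xi,v,w)\,R_2\dd W_2,
\end{split}
\end{equation}
for $t\in[0,T]$ and $\xi\in(0,1)^d$, with Neumann boundary conditions. The function $\phi_1$ is one-sided Lipschitz in $v$, the other coefficients are Lipschitz, and the operators $R_j$ describe the spatial correlation of the noise. The guiding example is the FitzHugh-Nagumo system. Omitting $w$ gives scalar equations such as the stochastic Allen-Cahn equation.

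Sauer and Stannat \cite{SS15} proved strong convergence of the lattice approximation of \eqref{eq:SRDE} for $d=1$, a dissipative drift of at most cubic growth, bounded $b_j$, and trace class noise with kernels in suitable Sobolev spaces. Their rate is explicit if extra regularity of the exact solution is assumed, and it is then at best $n^{-1/2}$. In \cite{SS16} they reached $n^{-1}$ when the noise in $v$ is additive with an $H^1$ kernel, again for $d=1$ and cubic growth. Our aim is the exact rate, without these restrictions. Under the hypotheses of \cite{SS15} on the coefficients, Theorem \ref{thm:main} gives the rate $n^{-1}$ and assumes nothing about the solution. It also applies in every dimension, to noise that is not of trace class, and to reaction terms that are neither locally Lipschitz nor of polynomial growth. Theorem \ref{thm:lower} provides matching lower bounds.

For scalar equations there is a large literature. With globally Lipschitz coefficients, lattice rates are due to Gy\"ongy \cite{Gyongy} for white noise and to Millet and Morien \cite{MM} for Riesz correlations in any dimension. See \cite{DG} for lower bounds. With multiplicative white noise and a non-Lipschitz drift, \cite{Gyongy,PS,ACQ} prove convergence in probability. Strong rates for polynomial drifts are known in two regimes. One is additive noise, see e.\,g.\ \cite{BGJK,LQ20}, where bounded measurable drifts can be treated as well \cite{BDG}. The other is multiplicative noise with values in $H^1$, studied for Galerkin methods by Majee and Prohl \cite{MP}, Liu and Qiao \cite{LQ21} and, with superlinear noise coefficients, Liu \cite{Liu26}. We are not aware of an earlier strong rate for the Allen-Cahn equation with general multiplicative space-time white noise. For equations with reflection, Zhang \cite{Zhang} showed that the lattice approximation converges, without a rate.

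The proof uses the maximum principle in place of It\^o's formula for the $L^2$-norm, which is not available for white noise. Nualart and Pardoux \cite{NP} observed that for a monotone drift the solution is a Lipschitz function of the stochastic convolution in the supremum norm. Related arguments appear in \cite{Zhang,SS16} and, for deterministic finite elements, in \cite{Nochetto}. We combine this observation with an average of the exact solution against a cubic B-spline, a classical tool for difference schemes \cite{JS}. The spline is nonnegative, so averaging respects the monotonicity of the drift. It also turns the consistency error of the Laplacian into an exact fourth difference, so that only the modulus of continuity of $v$ enters. As in \cite{LQ21}, an auxiliary linear scheme separates consistency from stability.

Like \cite{SS15}, we discretize in space only. Optimality refers to the lattice scheme, to the stated norms and to the stated class of coefficients. Higher orders are possible for smoother data \cite{LQ21} and, for additive noise, in weaker norms or with other schemes \cite{GS,AGK}.

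Section 2 states the assumptions and proves well-posedness. The scheme and the two main theorems follow in Section 3. The upper bounds are proved in Sections 4 and 5, and the lower bounds in Section 6. Section 7 treats the setting of \cite{SS15}, the FitzHugh-Nagumo system and reflected equations.

\section{Setting and Assumptions}

Let $D=(0,1)^d$ and $H=L^2(D)$. Let $W_1,W_2$ be independent cylindrical Wiener processes on $H$ over $(\Omega,\mathcal F,\mathcal F_t,\PP)$, and let $R_1,R_2\in L(H)$. Every function of $\xi\in D$, including the coefficients, is extended to $\R^d$ by even reflection in the faces of the cube. The extension has period $2$ in each coordinate. For a periodic function, even or not, $\norm{\cdot}_\ell$ is the $L^\ell$-norm for the normalized Lebesgue measure on a period cell. On even functions this is the norm of $L^\ell(D)$. We write
\[
\delta_au=u(\cdot+a)-u,\qquad a\in\R^d.
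\]
For $X=(v,w)$ we set $\norm X_\ell=\norm v_\ell+\norm w_\ell$ and abbreviate $\phi_j(\cdot,v,w)$ and $b_j(\cdot,v,w)$ by $\phi_j(X)$ and $b_j(X)$.

\begin{assum}\label{assum:coeff}
The functions $\phi_j,b_j:\bar D\times\R^2\to\R$ are continuous. There are $L\ge1$ and $m\ge0$ such that all four are bounded by $L$ at $v=w=0$, and for all arguments
\begin{gather}
\big(\phi_1(\xi,v,w)-\phi_1(\xi,v',w)\big)(v-v')\le L\abs{v-v'}^2,\tag{A1}\label{A1}\\
\abs{\phi_1(\xi,v,w)-\phi_1(\xi',v,w')}\le L(1+\abs v^m)\abs{\xi-\xi'}+L\abs{w-w'},\tag{A2}\label{A2}\\
\phi_2,\ b_1,\ b_2\text{ are $L$-Lipschitz},\qquad\abs{b_1(\xi,v,w)}\le L(1+\abs v).\tag{A3}\label{A3}
\end{gather}
\end{assum}

The exponent $m$ only restricts the dependence on $\xi$. Any continuous nonincreasing function of $v$ that vanishes at $0$ can be added to $\phi_1$ without changing $L$ or $m$. The following condition is assumed only where we say so:
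\begin{equation}
\abs{\phi_1(\xi,v,w)-\phi_1(\xi,v',w)}\le L\big(1+\abs v^m+\abs{v'}^m\big)\abs{v-v'}.\tag{P}\label{P}
\end{equation}

\begin{assum}\label{assum:noise}
Let $\kappa\in[2,\infty]$ and $r\in[2,\infty)$ satisfy $d/\kappa+d/r<1$, and put
\[
\alpha=1-d/\kappa\in(0,1].
\]
For all $f\in H$, and with some $\gamma\in(0,1)$ in the second case,
\begin{equation}
\norm{R_1f}_\kappa\le L\norm f_2\quad\text{if }\kappa<\infty,\qquad\norm{R_1f}_{C^\gamma}\le L\norm f_2\quad\text{if }\kappa=\infty.\tag{A4}\label{A4}
\end{equation}
Moreover, $R_2f(\xi)=\langle q_2(\xi),f\rangle_H$ for a kernel $q_2:D\to H$ with
\begin{equation}
\norm{q_2}_\infty\le L,\qquad\norm{\delta_aq_2}_r\le L\abs a^\alpha.\tag{A5}\label{A5}
\end{equation}
\end{assum}

\begin{rem}
Space-time white noise in $d=1$ is the case $R_1=I$, $\kappa=2$, $\alpha=1/2$. If $R_1R_1^*$ has a kernel bounded by $\abs{\xi-\zeta}^{-\beta}$ with $0<\beta<\min\{2,d\}$, the Hardy-Littlewood-Sobolev inequality gives \eqref{A4} with $\kappa=2d/\beta$, so $\alpha=1-\beta/2$. A kernel of $R_1$ in $C^\gamma(\bar D;H)$ gives $\alpha=1$. For scalar equations take $q_2=0$ and $r$ large.
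\end{rem}

The initial value $X_0=(v_0,w_0)\in C(\bar D)\times L^\infty(D)$ satisfies $\norm{X_0}_\infty\le L$. We take it to be deterministic, since the random case follows by conditioning on $\mathcal F_0$. Up to the end of Section 5, constants $C$ depend only on $d,T,L,m,\kappa,r,\gamma$ and the moment exponent $p$.

Let $S(t)$ be convolution with the Gaussian kernel $G_t$. On even functions it is the Neumann heat semigroup. For $t\le T$, $0\le j\le3$ and $1\le\ell\le\ell'\le\infty$,
\begin{equation}\label{eq:heat}
\norm{\nabla^jS(t)u}_{\ell'}\le Ct^{-\frac j2-\frac d2(\frac1\ell-\frac1{\ell'})}\norm u_\ell.
\end{equation}
Put $(S*F)(t)=\int_0^tS(t-s)F(s)\dd s$ and $(S\diamond\Psi)(t)=\int_0^tS(t-s)\Psi(s)\dd W_1(s)$. A \emph{solution} of \eqref{eq:SRDE} is an adapted process $X=(v,w)$ that lies in $L^p(\Omega;C([0,T];C(\bar D)\times L^r))$ for all $p<\infty$, satisfies the equation for $w$ in $L^r$, and obeys
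\[
v=S(\cdot)v_0+S*\phi_1(X)+S\diamond\big(b_1(X)R_1\big).
\]
The variable $w$ is handled by Burkholder's inequality in $L^r$, see \cite{Brz}: for $p\ge2$ and predictable $B$ with values in $L^r(H)$,
\begin{equation}\label{eq:BDG}
\E\sup_{s\le t}\Big\|\int_0^s\langle B,\mathrm{d}W_2\rangle_H\Big\|_r^p\le C\int_0^t\E\norm{B(s)}_r^p\dd s.
\end{equation}
For $v$ we need two lemmas. The first is used with the following consequence of \eqref{A1}:
\begin{equation}\label{eq:sign}
\abs{u-u'-y}\le\lambda<\abs y\quad\Longrightarrow\quad\big(\phi_1(\xi,u,w)-\phi_1(\xi,u',w)\big)\sgn y\le2L\abs y.
\end{equation}
Indeed, $u-u'$ then has the sign of $y$ and modulus at most $2\abs y$.

\begin{lem}\label{lem:max}
Let $t\le T$ and $\lambda\ge0$. Let $F,g\in L^\infty(0,t;L^r)$ be periodic with $g\ge0$, and let $y=S*F$. If $F\sgn y\le2L\abs y+g$ a.\,e.\ on $\{\abs y>\lambda\}$, then
\[
\sup_{s\le t}\norm{y(s)}_\infty\le C\lambda+C\norm g_{L^2(0,t;L^r)}.
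\]
\end{lem}
\begin{proof}
Since $r>d$, \eqref{eq:heat} and the Cauchy-Schwarz inequality give $\norm{(S*g)(s)}_\infty\le C\norm g_{L^2(0,s;L^r)}$. In the same way $y$ is bounded. Set $\Theta=y-\lambda-S*(2L\abs y+g)$. This function lies in $H^1(0,t;L^2)\cap L^2(0,t;H^2)$. Where $\Theta>0$ we have $y>\lambda$, and hence $\partial_s\Theta-\Delta\Theta=F-2L\abs y-g\le0$. Therefore
\[
\tfrac12\tfrac{\mathrm d}{\mathrm ds}\norm{\Theta^+}_2^2\le\langle\Delta\Theta,\Theta^+\rangle\le0,
\]
and $\Theta(0)\le0$ implies $\Theta\le0$. The same argument applies to $-y$. Thus $\norm{y(s)}_\infty\le\lambda+2L\int_0^s\norm{y}_\infty+C\norm g_{L^2(0,t;L^r)}$, and Gronwall's lemma applies.
\end{proof}

The second lemma is the factorization method of \cite{DKZ}.

\begin{lem}\label{lem:fact}
Let $\Psi$ be a predictable process of operators from $H$ to periodic functions. Suppose that $\norm{S(t)\Psi(s)}_{H\to L^\infty}\le t^{-\beta/2}g(s)$ for all $s,t\le T$, with a fixed $\beta\in[0,1)$. If $p>(d+2)/(1-\beta)$ and $g\in L^p(\Omega\times[0,T])$, then $S\diamond\Psi$ has a continuous version and
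\[
\E\sup_{s\le t}\norm{(S\diamond\Psi)(s)}_\infty^p\le C\int_0^t\E g(s)^p\dd s.
\]
\end{lem}
\begin{proof}
Choose $\frac{d+2}{2p}<\theta<\frac{1-\beta}2$ and let $Y(s)=\int_0^s(s-\tau)^{-\theta}S(s-\tau)\Psi(\tau)\dd W_1(\tau)$. The Burkholder-Davis-Gundy inequality at each point $\xi$, followed by Young's convolution inequality, gives
\[
\int_0^t\E\norm{Y(s)}_p^p\dd s\le C\,\E\int_0^t\Big(\int_0^s(s-\tau)^{-2\theta-\beta}g(\tau)^2\dd\tau\Big)^{p/2}\dd s\le C\int_0^t\E g^p\dd s.
\]
Moreover, $(S\diamond\Psi)(s)=c_\theta\int_0^s(s-\tau)^{\theta-1}S(s-\tau)Y(\tau)\dd\tau$. Now use \eqref{eq:heat} from $L^p$ to $L^\infty$ and H\"older's inequality in time.
\end{proof}

For a multiplication operator $\sigma$, \eqref{eq:heat}, \eqref{A4} and H\"older's inequality give
\begin{equation}\label{eq:mult}
\norm{S(t)\sigma R_1}_{H\to L^\infty}\le Ct^{-\frac12(\frac d\kappa+\frac dr)}\norm\sigma_r,
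\end{equation}
so Lemma \ref{lem:fact} applies to $\Psi=\sigma R_1$.

\begin{thm}\label{thm:exist}
Under Assumptions \ref{assum:coeff} and \ref{assum:noise}, equation \eqref{eq:SRDE} has a unique solution. For all $p<\infty$,
\[
\E\sup_{t\le T}\big(\norm{v(t)}_\infty+\norm{w(t)}_r\big)^p\le C.
\]
\end{thm}
\begin{proof}
Given $\zeta\in C([0,T]\times\bar D)$ and $w\in C([0,T];L^r)$, consider the deterministic equation $v=\zeta+S*\phi_1(\cdot,v,w)$. For a continuous solution, apply Lemma \ref{lem:max} to $y=v-\zeta$ with $\lambda=\sup_{s\le t}\norm\zeta_\infty$ and $g=L(1+\abs w)$, using \eqref{eq:sign} with $u=v$ and $u'=0$. This gives
\begin{equation}\label{eq:det1}
\sup_{s\le t}\norm v_\infty\le C\Big(1+\sup_{s\le t}\norm\zeta_\infty+\norm w_{L^2(0,t;L^r)}\Big).
\end{equation}
For two sets of data, the same argument with $y=(v-\zeta)-(v'-\zeta')$ and $g=L\abs{w-w'}$ gives
\begin{equation}\label{eq:det2}
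\sup_{s\le t}\norm{v-v'}_\infty\le C\Big(\sup_{s\le t}\norm{\zeta-\zeta'}_\infty+\norm{w-w'}_{L^2(0,t;L^r)}\Big).
\end{equation}
To obtain a solution, truncate the argument $v$ of $\phi_1$ at $\pm M$. This preserves \eqref{A1} and \eqref{A2}. The right-hand side of the equation becomes a continuous map of $C([0,T]\times\bar D)$ with relatively compact range, so it has a fixed point by Schauder's theorem. By \eqref{eq:det1} the truncation is inactive for large $M$. The resulting solution map $v=\Gamma(\zeta,w)$ is continuous and nonanticipating by \eqref{eq:det2}.

Solutions of \eqref{eq:SRDE} are the fixed points of
\[
\Lambda X=\Big(\Gamma\big(S(\cdot)v_0+S\diamond(b_1(X)R_1),w\big),\ w_0+\int_0^\cdot\phi_2(X)\dd s+\int_0^\cdot b_2(X)R_2\dd W_2\Big).
\]
Let $N_t(X)=\E\sup_{s\le t}(\norm v_\infty+\norm w_r)^p$ with $p$ large. From \eqref{eq:BDG}, \eqref{eq:mult}--\eqref{eq:det2} and Lemma \ref{lem:fact},
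\[
N_t(\Lambda X)\le C+C\int_0^tN_s(X)\dd s,\qquad N_t(\Lambda X-\Lambda X')\le C\int_0^tN_s(X-X')\dd s.
\]
Picard iteration and Gronwall's lemma finish the proof.
\end{proof}

\section{The Lattice Scheme and the Main Results}

Let $n\ge2$ and $h=1/n$. To each node $hk$, $k\in\Z^d$, belongs the cell $hk+[-\frac h2,\frac h2)^d$, and $[\xi]$ denotes the node whose cell contains $\xi$. A \emph{lattice function} is a periodic function that is constant on cells. If it is even, it is determined by its values on the grid $h\{0,\dots,n\}^d$. With the unit vectors $\ue_i$, define
\[
\partial_i^\pm=\pm h^{-1}\delta_{\pm h\ue_i},\qquad A_n=\sum_{i=1}^d\partial_i^+\partial_i^-.
\]
On even lattice functions $A_n$ is the discrete Laplacian with the centered Neumann condition, as in \cite{SS16}. Let $P_n$ denote averaging over cells. The approximation $X^n=(v^n,w^n)$ is the pair of even lattice functions solving
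\begin{equation}\label{eq:scheme}
\begin{split}
\mathrm{d}v^n&=\big[A_nv^n+\phi_1([\cdot],v^n,w^n)\big]\dd t+b_1([\cdot],v^n,w^n)\,P_nR_1\dd W_1,\\
\mathrm{d}w^n&=\phi_2([\cdot],v^n,w^n)\dd t+b_2([\cdot],v^n,w^n)\,P_nR_2\dd W_2,
\end{split}
\end{equation}
with any initial value such that $\norm{X^n(0)}_\infty\le L$. This finite dimensional equation has a continuous one-sided Lipschitz drift and a Lipschitz diffusion coefficient. It therefore has a unique strong solution \cite[Theorem 3.1.1]{PR}, whose supremum over $[0,T]$ has all moments by It\^o's formula.

We measure regularity at the scale of the grid by $\omega_\ell(u)=\sup_{\abs a\le h}\norm{\delta_au}_\ell$, and put $\omega_\ell(X)=\omega_\ell(v)+\omega_\ell(w)$. The initial data enter through
\[
I^n_\ell=\norm{v_0-v^n(0)}_\ell+\omega_\ell(v_0)+\norm{w_0-w^n(0)}_r+\omega_r(w_0).
\]
If $X_0\in C^\alpha$ (Lipschitz for $\alpha=1$) and $X^n(0)=X_0([\cdot])$, then $I^n_\ell=O(n^{-\alpha})$ for every $\ell$. Finally, let
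\[
\eps_n=\begin{cases}n^{-\alpha}\sqrt{\log n},&\alpha<1,\\ n^{-1},&\alpha=1.\end{cases}
\]

\begin{thm}\label{thm:main}
Let Assumptions \ref{assum:coeff} and \ref{assum:noise} hold and let $1\le p<\infty$. Then, for all $n\ge2$,
\begin{equation}\label{eq:main1}
\E\Big[\sup_{t\le T}\big(\norm{v(t)-v^n(t)}_\infty+\norm{w(t)-w^n(t)}_r\big)^p\Big]^{1/p}\le C\big(\eps_n+I^n_\infty\big).
\end{equation}
If \eqref{P} holds as well, then
\begin{equation}\label{eq:main2}
\E\Big[\sup_{t\le T}\norm{X(t)-X^n(t)}_2^p\Big]^{1/p}\le C\big(n^{-\alpha}+I^n_r\big).
\end{equation}
Both bounds also hold for the multilinear interpolation of the nodal values of $X^n$. The constant depends only on $d,T,L,m,\kappa,r,\gamma$ and $p$.
\end{thm}

One might expect that the logarithm is caused by the supremum norm alone, so that \eqref{eq:main2} holds without \eqref{P}. Parts (ii) and (iii) of the next theorem show that this is false. In all its examples $v_0=0$, $w_0$ is constant in space, $X^n(0)=X_0$ and $\phi_2=b_2=0$. The assumptions hold with constants independent of $n$, and $c>0$ does not depend on $n$. We write $v^-=\max\{-v,0\}$.

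\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(i)] Let $d=1$, $R_1=I$, $b_1=1$ and $\phi_1=0$. Then
\[
\E\norm{v(T)-v^n(T)}_\infty\ge c\,n^{-1/2}\sqrt{\log n},\qquad\E\norm{v(T)-v^n(T)}_2\ge c\,n^{-1/2}.
\]
\item[(ii)] Let $d$ and $\kappa<\infty$ be as in Assumption \ref{assum:noise}, and let $b_1=1$. For every large $n$ there is an $R_1$ such that
\begin{align*}
\E\norm{v(T)-v^n(T)}_1&\ge c\,n^{-\alpha}&&\text{if }\phi_1=0,\\
\E\int_D\big(v(T)-v^n(T)\big)\dd\xi&\ge c\,n^{-\alpha}\sqrt{\log n}&&\text{if }\phi_1=\sqrt{v^-}.
\end{align*}
\item[(iii)] Let $d,\kappa$ be as in (ii) and let $0<a_n=o(n^{-\alpha}\sqrt{\log n})$. There is a single system, with $\phi_1=\sqrt{v^-}$ and random $w_0$, such that $\limsup_na_n^{-1}\E\norm{v(T)-v^n(T)}_1=\infty$.
\item[(iv)] Let $b_1=0$. For every $n$ there is a $1$-Lipschitz $\phi_1$ with $\int_D(v(T)-v^n(T))\dd\xi=T/(4n)$.
\end{enumerate}
The same statements hold for the multilinear interpolation of $v^n$.
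\end{thm}

\begin{rem}
For data bounded in $C^\alpha$ and $L$ large enough, the worst error in $v$ over the class of Assumptions \ref{assum:coeff} and \ref{assum:noise} is thus of exact order $\eps_n$ in every $L^\ell$, $1\le\ell\le\infty$. Over the subclass with \eqref{P}, it is of exact order $n^{-\alpha}$ in $L^2$. For the particular noise $R_1=I$ we do not know whether \eqref{P} is needed in \eqref{eq:main2}.
\end{rem}

\section{Uniform A Priori Estimates}

We collect estimates that are uniform in $n$. They concern the lattice semigroup, local averages, the small scales of the noise, and finally the exact solution. It suffices to prove Theorem \ref{thm:main} for large $p$, and $p$ is assumed large in this section and the next.

\begin{lem}\label{lem:Sn}
Let $S_n(t)=e^{tA_n}$ and let $\partial^j$ be a product of $j\le3$ operators $\partial_i^\pm$. For lattice functions $u$, $t\le T$ and $1\le\ell\le\ell'\le\infty$,
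\begin{equation}\label{eq:heatn}
\norm{\partial^jS_n(t)u}_{\ell'}\le C(t+h^2)^{-\frac j2-\frac d2(\frac1\ell-\frac1{\ell'})}\norm u_\ell.
\end{equation}
Lemmas \ref{lem:max} and \ref{lem:fact} hold for $S_n$ and lattice functions, and \eqref{eq:mult} holds for $S_n(t)P_n$.
\end{lem}
\begin{proof}
The kernel of $S_n(t)$ on $\Z^d$ is the $d$-fold product of the law $\pi$ of a continuous time simple random walk at time $2t/h^2$. This law is symmetric and unimodal, and $\pi(0)\le Ch(t+h^2)^{-1/2}$. Unimodality gives
\[
\sum_k\abs{\pi(k+1)-\pi(k)}=2\pi(0),\qquad\sum_l\pi(k+2nl)\le2\pi(0)+\tfrac h2.
\]
The first relation proves \eqref{eq:heatn} for $j=1$, $\ell=\ell'$, and the second for $j=0$, $\ell=1$, $\ell'=\infty$. Since $S_n(t)$ contracts every $L^\ell$, interpolation and the semigroup property give the remaining cases. The proofs of the two lemmas used only positivity of the semigroup, \eqref{eq:heat} with $j=0$, and $\langle\Delta u,u^+\rangle\le0$. All three properties hold on the lattice.
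\end{proof}

For a bounded function $\psi$ supported in $[-2,2]^d$, define
\[
T_\psi u(\xi)=\int u([\xi]+hx)\psi(x)\dd x,\qquad Ou(\xi)=\int_{[-2,2]^d}\abs{u([\xi]+hx)-u(\xi)}\dd x.
\]
Then $T_\psi u$ is a lattice function. Since $Ou\le h^{-d}\int_{\abs a\le3\sqrt dh}\abs{\delta_au}\dd a$, we have
\begin{equation}\label{eq:T}
\norm{Ou}_\ell+\Big\|T_\psi u-u\int\psi\Big\|_\ell\le C\omega_\ell(u),\qquad\norm{T_\psi u}_\ell\le C\norm u_\ell.
\end{equation}
Let $B_j$ be the $j$-fold convolution of $B_1=1_{[-1/2,1/2]}$. Then $P_n=T_{B_1^{\otimes d}}$. We put
\[
\chi=B_4^{\otimes d},\qquad J_n=T_\chi,\qquad\mathcal C_n=h^{-2}T_{\Delta\chi}-A_nJ_n.
\]
The function $\chi$ is a probability density of class $C^2$, even in each coordinate. On smooth functions, $\mathcal C_n=J_n\Delta-A_nJ_n$.

\begin{lem}\label{lem:spline}
There are bounded functions $\vartheta_i,\psi_i$, supported in $[-2,2]^d$ and independent of $n$, such that $\int\psi_i=0$ and
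\begin{equation}\label{eq:spline}
\mathcal C_n=h^2\sum_i(\partial_i^+\partial_i^-)^2T_{\vartheta_i},\qquad J_n-P_n=h\sum_i\partial_i^+T_{\psi_i}.
\end{equation}
In particular,
\begin{equation}\label{eq:comm}
\norm{S_n(t)\mathcal C_nu}_\ell\le Ch(t+h^2)^{-3/2}\omega_\ell(u).
\end{equation}
\end{lem}
\begin{proof}
Let $\mathsf D_i\psi=\psi(\cdot+\ue_i)-2\psi+\psi(\cdot-\ue_i)$. A change of variables shows
\[
h\partial_i^+T_\psi=T_\psi\delta_{h\ue_i}=T_{\psi(\cdot-\ue_i)-\psi},\qquad h^2\partial_i^+\partial_i^-T_\psi=T_{\mathsf D_i\psi}.
\]
In one dimension, $\mathsf D\psi=B_2*\psi''$. The second derivative of $\vartheta(x)=-\frac16(1-\abs x)_+^3$ is the Dirac mass at $0$ minus $B_2$. Hence $\mathsf D\vartheta=B_2-B_4$. Since $B_4''=\mathsf DB_2$, we get
\[
B_4''-\mathsf DB_4=\mathsf D\mathsf D\vartheta.
\]
This is the first identity, with $\vartheta_i$ obtained from $\chi$ by replacing the $i$th factor by $\vartheta$.

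Next, $\nu(x)=\int_{-\infty}^xB_3-1_{\{x>0\}}$ is odd and supported in $[-\frac32,\frac32]$. The function $\psi=-\nu(\cdot+\frac12)$ has mean zero and satisfies $\psi(\cdot-1)-\psi=B_4-B_1$. Telescoping $B_4^{\otimes d}-B_1^{\otimes d}$ gives the second identity with $\psi_i=B_4^{\otimes(i-1)}\otimes\psi\otimes B_1^{\otimes(d-i)}$.

For \eqref{eq:comm}, apply \eqref{eq:heatn} to three of the four differences. For the fourth, use $\norm{h\partial_i^+T_{\vartheta_i}u}_\ell=\norm{T_{\vartheta_i}\delta_{h\ue_i}u}_\ell\le C\omega_\ell(u)$.
\end{proof}

The following maximal inequality is known, cf.\ \cite{NV}. We include a short proof.

\begin{lem}\label{lem:log}
Let $M_1,\dots,M_N$, $N\ge2$, be continuous local martingales starting at $0$, and let $p\ge1$. Then
\[
\Big\|\max_i\sup_{t\le T}\abs{M_i(t)}\Big\|_{L^p(\Omega)}\le C_p\sqrt{\log N}\,\Big\|\max_i\langle M_i\rangle_T^{1/2}\Big\|_{L^p(\Omega)}.
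\]
\end{lem}
\begin{proof}
Let $q=2p+\log N$. The Burkholder-Davis-Gundy inequality holds in $L^q$ with constant $C\sqrt q$. So for stopping times $\tau\le T$,
\[
\E\max_i\abs{M_i(\tau)}^q\le N(C\sqrt q)^q\,\E\max_i\langle M_i\rangle_\tau^{q/2}.
\]
Lenglart's inequality \cite[Proposition IV.4.7]{RY} states that such a domination $\E U_\tau\le\E A_\tau$, with $U\ge0$ continuous and $A$ continuous and increasing, implies $\E\sup_tU_t^k\le\frac{2-k}{1-k}\E A_T^k$ for $0<k<1$. Take $k=p/q\le\frac12$ and note that $N^{1/q}\le e$.
\end{proof}

From now on, let
\[
\sigma=b_1(X),\qquad V=1+\sup_{t\le T}\norm{v(t)}_\infty.
\]
Then $\norm\sigma_\infty\le LV$ and $\omega_r(\sigma)\le C(h+\omega_r(X))$. All moments of $V$ are bounded by Theorem \ref{thm:exist}.

\begin{prop}\label{prop:Z}
Let $K(t)$ be either $S(t)\delta_a$ with $\abs a\le2h$, or $S_n(t)(J_n-P_n)$. The process $Z(t)=\int_0^tK(t-s)\sigma(s)R_1\dd W_1(s)$ satisfies
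\begin{align}
\E\sup_{s\le t}\norm{Z(s)}_\infty^p&\le C\eps_n^p+C\int_0^t\E\,\omega_r(X(s))^p\dd s,\label{eq:Z1}\\
\sup_{s\le t}\E\norm{Z(s)}_r^p+\E\sup_{s\le t}\norm{Z(s)}_2^p&\le Ch^{\alpha p}+C\int_0^t\E\,\omega_r(X(s))^p\dd s.\label{eq:Z2}
\end{align}
\end{prop}
\begin{proof}
\emph{The case $\alpha<1$.} Here we take $t=T$, and the integral terms are not needed. By \eqref{eq:heat}, \eqref{eq:heatn} and \eqref{eq:spline},
\[
\norm{K(t)}_{L^\kappa\to L^\kappa}\le C\min\{1,ht^{-\frac12}\},\qquad\norm{K(t)}_{L^\kappa\to L^\infty}\le C\min\{1,ht^{-\frac12}\}\,t^{\frac{\alpha-1}2}.
\]
As $\kappa\ge2$, the integrand $\Phi_t(s)=K(t-s)\sigma(s)R_1$ therefore satisfies
\begin{equation}\label{eq:var}
\int_0^t\norm{\Phi_t(s)}_{H\to L^\infty}^2\dd s\le CV^2h^{2\alpha},\qquad\int_0^t\norm{\Phi_t(s)}_{H\to L^2}^2\dd s\le CV^2h^2\log n.
\end{equation}
The first bound gives $\E\abs{Z(t,\xi)}^p\le Ch^{\alpha p}$. For $p\ge r$ this settles the first term in \eqref{eq:Z2}.

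The same kernel estimates bound the norm of $K(t+\tau)-K(t)$ from $L^\kappa$ to $L^\infty$ by $C\min\{1,\tau/t\}t^{(\alpha-1)/2}$. For the first choice of $K$, they bound that of $\delta_{a'}K(t)$ by $C\min\{1,\abs{a'}t^{-1/2}\}t^{(\alpha-1)/2}$. Hence
\[
\norm{Z(t,\xi)-Z(t',\xi')}_{L^p(\Omega)}\le C\big(\abs{t-t'}^{\alpha/2}+\abs{\xi-\xi'}^\alpha\big),
\]
where in the lattice case $\xi$ and $\xi'$ lie in the same cell. Apply Kolmogorov's criterion, in the lattice case on each of the $(2n)^d$ cells. It yields a grid of at most $Cn^C$ points $(t_i,\xi_j)$ with the following property: $\sup_t\norm{Z(t)}_\infty$ and $\sup_t\norm{Z(t)}_2$ exceed $\max_{i,j}\abs{Z(t_i,\xi_j)}$ and $\max_i\norm{Z(t_i)}_2$, respectively, by at most $h$ in $L^p(\Omega)$.

Let $M_i(s)=\int_0^{s\wedge t_i}\Phi_{t_i}\dd W_1$, so that $M_i(T)=Z(t_i)$. Lemma \ref{lem:log} for the martingales $M_i(\cdot,\xi_j)$ and \eqref{eq:var} prove \eqref{eq:Z1}.

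For the $L^2$-norm, let $\Xi=\max_i\sup_s\norm{M_i(s)}_2$. The Hilbert-Schmidt norm from $H$ to $L^2$ is at most the operator norm from $H$ to $L^\infty$. So $\Xi\in L^p(\Omega)$, and It\^o's formula and \eqref{eq:var} give
\[
\norm{M_i(s)}_2^2\le CV^2h^{2\alpha}+2N_i(s),\qquad\langle N_i\rangle_T\le CV^2\,\Xi^2h^2\log n,
\]
where $N_i=\int_0^\cdot\langle M_i,\mathrm dM_i\rangle$. By Lemma \ref{lem:log} with exponent $p/2$ and the Cauchy-Schwarz inequality,
\[
\norm\Xi_{L^p(\Omega)}^2\le Ch^{2\alpha}+Ch\log n\,\norm\Xi_{L^p(\Omega)}.
\]
Since $h\log n\le Ch^\alpha$, this proves \eqref{eq:Z2}.

\emph{The case $\alpha=1$.} Let $\varphi=R_1f$ with $\norm f_2\le1$, so that $\norm\varphi_{C^\gamma}\le L$. We claim that
\begin{equation}\label{eq:smooth}
\norm{K(t)(\sigma\varphi)}_\infty\le Ct^{-\frac d{2r}}\omega_r(\sigma)+CVh\,t^{\frac{\gamma-1}2}.
\end{equation}
Both assertions then follow from Lemma \ref{lem:fact} with $\beta=\max\{d/r,1-\gamma\}$. For the first choice of $K$,
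\[
K(t)(\sigma\varphi)(\xi)=\varphi(\xi)\,S(t)\delta_a\sigma(\xi)+\int\delta_aG_t(\xi-x)\,\sigma(x)\big(\varphi(x)-\varphi(\xi)\big)\dd x.
\]
The first term is covered by \eqref{eq:heat}. For the second, use $\int\abs{\delta_aG_t(x)}\abs x^\gamma\dd x\le C\abs at^{(\gamma-1)/2}$. This follows from the gradient of $G_t$ if $t\ge\abs a^2$, and otherwise from the bound $C\abs a^\gamma$ for the integral. For the second choice of $K$, we have
\[
\norm{T_{\psi_i}(\sigma\varphi)-\varphi([\cdot])T_{\psi_i}\sigma}_\infty\le CVh^\gamma,\qquad\norm{T_{\psi_i}\sigma}_r\le C\omega_r(\sigma),
\]
the latter because $\int\psi_i=0$. Now \eqref{eq:smooth} follows from \eqref{eq:spline}, \eqref{eq:heatn} and $h^\gamma(t+h^2)^{-1/2}\le t^{(\gamma-1)/2}$.
\end{proof}

We can now bound the modulus of continuity of the solution. The first estimate does not involve the size of $\phi_1(X)$.

\begin{prop}\label{prop:reg}
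We have
\begin{equation}\label{eq:reg1}
\E\sup_{t\le T}\big(\omega_\infty(v(t))+\omega_r(w(t))\big)^p\le C(\eps_n+I^n_\infty)^p.
\end{equation}
Under \eqref{P}, we also have
\begin{equation}\label{eq:reg2}
\sup_{t\le T}\E\,\omega_r(v(t))^p+\E\sup_{t\le T}\big(\omega_2(v(t))+\omega_r(w(t))\big)^p\le C(h^\alpha+I^n_r)^p.
\end{equation}
\end{prop}
\begin{proof}
Let $\varrho$ be a bounded deterministic periodic function. Multiply the equation for $w$ by $\varrho$ and use $\abs{\phi_2(X)}+\abs{b_2(X)}\le C(V+\abs w)$. Then \eqref{eq:BDG} and Gronwall's lemma give $\E\norm{\varrho w(t)}_r^p\le C\norm\varrho_r^p$, and hence
\begin{equation}\label{eq:weight}
\E\norm{\varrho\,b_2(X(t))}_r^p\le C\norm\varrho_r^p.
\end{equation}
Fix $\abs a\le2h$. Pointwise in $\xi$,
\[
\abs{\delta_a[\phi_2(X)]}+\abs{\delta_a[b_2(X)q_2]}_H\le C(h+\abs{\delta_aX})+\abs{b_2(X)}\abs{\delta_aq_2}_H.
\]
By \eqref{eq:BDG}, \eqref{eq:weight} and \eqref{A5},
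\begin{equation}\label{eq:regw}
\E\sup_{s\le t}\norm{\delta_aw}_r^p\le C\big(h^\alpha+\omega_r(w_0)\big)^p+C\int_0^t\E\,\omega_r(X)^p\dd s.
\end{equation}
For $v$, write
\begin{equation}\label{eq:split}
\delta_av=S(\cdot)\delta_av_0+Z+y,\qquad y=S*\delta_a[\phi_1(X)],
\end{equation}
with $Z$ from Proposition \ref{prop:Z}. By \eqref{A2}, $\delta_a[\phi_1(X)](\xi)$ differs from
\[
\phi_1\big(\xi,v(\xi+a),w(\xi)\big)-\phi_1\big(\xi,v(\xi),w(\xi)\big)
\]
by at most $g=CV^mh+L\abs{\delta_aw}$. Also $\abs{\delta_av-y}\le\lambda:=\norm{\delta_av_0}_\infty+\sup_{s\le t}\norm Z_\infty$ on $[0,t]$. So \eqref{eq:sign}, Lemma \ref{lem:max} and \eqref{eq:Z1} give
\begin{equation}\label{eq:regv}
\E\sup_{s\le t}\norm{\delta_av}_\infty^p\le C\big(\eps_n+\omega_\infty(v_0)\big)^p+C\int_0^t\E\,\omega_r(X)^p\dd s.
\end{equation}
Averaging $\norm{\delta_au}_\ell\le\norm{\delta_{a'}u}_\ell+\norm{\delta_{a-a'}u}_\ell$ over $\abs{a'}\le h$ shows that $\omega_\ell(u)\le Ch^{-d}\int_{\abs a\le2h}\norm{\delta_au}_\ell\dd a$. By Jensen's inequality, \eqref{eq:regw} and \eqref{eq:regv} therefore hold with $\omega_r(w)$ and $\omega_\infty(v)$ on the left. Gronwall's lemma gives \eqref{eq:reg1}.

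Under \eqref{P} we have $\norm{\phi_1(X)}_r\le C(V^{m+1}+\norm w_r)$. So \eqref{eq:heat} with $j=1$ gives $\E\sup_t\norm{y(t)}_r^p\le Ch^p$. Insert this and \eqref{eq:Z2} into \eqref{eq:split}, add \eqref{eq:regw}, and pass to the moduli as before. The left-hand side $U(t)$ of \eqref{eq:reg2}, taken over $[0,t]$, then satisfies $U(t)\le C(h^\alpha+I^n_r)^p+C\int_0^tU(s)\dd s$. This proves \eqref{eq:reg2}.
\end{proof}

\section{Error Estimation, Proof of Theorem \ref{thm:main}}

We prove both bounds together. \emph{Case 1} refers to \eqref{eq:main1}, with $\mathcal E=\eps_n+I^n_\infty$. \emph{Case 2} refers to \eqref{eq:main2}, with \eqref{P} in force and $\mathcal E=h^\alpha+I^n_r$. In both cases $h\le h^\alpha\le C\mathcal E$. Let $u^n$ solve the linear lattice equation whose coefficients are taken from the exact solution:
\[
\mathrm du^n=\big[A_nu^n+J_n\phi_1(X)\big]\dd t+P_n\sigma R_1\dd W_1,\qquad u^n(0)=v^n(0).
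\]

\textbf{Step 1: (Approximation error of the Laplacian and the noise)} Let $\rho=v-u^n$. Testing the equation for $v$ with the $C^2$ functions $h^{-d}\chi(\cdot/h-k)$ gives
\[
\mathrm dJ_nv=\big[A_nJ_nv+\mathcal C_nv+J_n\phi_1(X)\big]\dd t+J_n\sigma R_1\dd W_1.
\]
The reaction term cancels when we subtract the equation for $u^n$. Hence
\[
\rho=(v-J_nv)+S_n(\cdot)\big(J_nv_0-v^n(0)\big)+S_n*\mathcal C_nv+Z,
\]
where $Z$ is the lattice process of Proposition \ref{prop:Z}. By \eqref{eq:T} and \eqref{eq:comm}, for $\ell\in\{2,r,\infty\}$,
\[
\norm{\rho(t)}_\ell\le C\omega_\ell(v(t))+CI^n_\ell+C\int_0^t\frac{h\,\omega_\ell(v(s))}{(t-s+h^2)^{3/2}}\dd s+\norm{Z(t)}_\ell.
\]
Since $\int_0^\infty h(s+h^2)^{-3/2}\dd s=2$, Propositions \ref{prop:Z} and \ref{prop:reg} yield
\begin{align}
\E\sup_{t\le T}\norm{\rho(t)}_\infty^p&\le C(\eps_n+I^n_\infty)^p,\label{eq:rho1}\\
\sup_{t\le T}\E\norm{\rho(t)}_r^p+\E\sup_{t\le T}\norm{\rho(t)}_2^p&\le C\mathcal E^p\qquad\text{in both cases.}\label{eq:rho2}
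\end{align}
As $\eps_n+I^n_\infty\le C$, \eqref{eq:rho1} also shows that all moments of $V_n=V+\sup_t\norm{u^n(t)}_\infty$ are bounded uniformly in $n$.

\medskip
\textbf{Step 2: (Approximation error of the reaction term)} Let $\sigma^n=b_1([\cdot],X^n)$. This is a lattice function, so $\sigma^nP_nR_1=P_n\sigma^nR_1$. Hence $u^n-v^n=y+\eta$, where
\[
y=S_n*F,\qquad F=J_n\phi_1(X)-\phi_1([\cdot],X^n),\qquad\eta=S_n\diamond\big(P_n(\sigma-\sigma^n)R_1\big).
\]
Split $F=F_1+F_2$ into lattice functions by setting
\[
F_1(\xi)=\int\chi(x)\Big[\phi_1\big([\xi],v([\xi]+hx),w^n(\xi)\big)-\phi_1\big([\xi],v^n(\xi),w^n(\xi)\big)\Big]\dd x.
\]
By \eqref{A2}, $\abs{F_2}\le C(V^mh+Ow+\abs{w-w^n})$. So \eqref{eq:T} and Proposition \ref{prop:reg} give
\[
\E\norm{F_2(s)}_r^p\le C\mathcal E^p+C\,\E\norm{w(s)-w^n(s)}_r^p.
\]

In Case 1, for $x$ in the support of $\chi$ and times up to $t$,
\[
\abs{v([\xi]+hx)-v^n(\xi)-y(\xi)}\le\lambda:=\sup_{s\le t}\big(C\omega_\infty(v)+\norm\rho_\infty+\norm\eta_\infty\big).
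\]
Where $\abs y>\lambda$, we can thus apply \eqref{eq:sign} under the integral defining $F_1$. Since $\chi$ is a probability density, $F_1\sgn y\le2L\abs y$ there. So Lemma \ref{lem:max} applies with $g=\abs{F_2}$. The first two terms in $\lambda$ are controlled by \eqref{eq:reg1} and \eqref{eq:rho1}.

In Case 2, let $F_3=\phi_1([\cdot],u^n,w^n)-\phi_1([\cdot],v^n,w^n)$. By \eqref{P},
\[
\abs{F_1-F_3}\le CV_n^m\big(Ov+\abs\rho\big).
\]
The Cauchy-Schwarz inequality, with \eqref{eq:reg2} and \eqref{eq:rho2} for the exponent $2p$, gives $\E\norm{F_1(s)-F_3(s)}_r^p\le C\mathcal E^p$. Since $u^n-v^n-y=\eta$, \eqref{eq:sign} applies to $F_3$ with $\lambda=\sup_{s\le t}\norm\eta_\infty$. We use Lemma \ref{lem:max} with $g=\abs{F_2}+\abs{F_1-F_3}$.

In both cases we arrive at
\begin{equation}\label{eq:step2}
\E\sup_{s\le t}\norm{u^n-v^n}_\infty^p\le C\mathcal E^p+C\,\E\sup_{s\le t}\norm\eta_\infty^p+C\int_0^t\E\norm{w-w^n}_r^p\dd s.
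\end{equation}

\textbf{Step 3: (The Lipschitz terms)} We have $\norm{\sigma-\sigma^n}_r\le C(h+\norm{X-X^n}_r)$. The lattice versions of \eqref{eq:mult} and Lemma \ref{lem:fact} give
\begin{equation}\label{eq:eta}
\E\sup_{s\le t}\norm\eta_\infty^p\le Ch^p+C\int_0^t\E\norm{X-X^n}_r^p\dd s.
\end{equation}
The drift of $w-w^n$ is bounded pointwise by $C(h+\abs{X-X^n})$. Its noise has the kernel
\[
b_2(X)(q_2-P_nq_2)+\big(b_2(X)-b_2([\cdot],X^n)\big)P_nq_2.
\]
Here $\norm{q_2-P_nq_2}_r\le Ch^\alpha$ by \eqref{eq:T} and \eqref{A5}, and $\norm{P_nq_2}_\infty\le L$. So \eqref{eq:BDG} and \eqref{eq:weight} give
\begin{equation}\label{eq:w}
\E\sup_{s\le t}\norm{w-w^n}_r^p\le C\mathcal E^p+C\int_0^t\E\norm{X-X^n}_r^p\dd s.
\end{equation}

\textbf{Step 4: (Conclusion)} The function
\[
U(t)=\E\sup_{s\le t}\big(\norm{u^n-v^n}_\infty+\norm{w-w^n}_r\big)^p
\]
is finite, and $\E\norm{X(s)-X^n(s)}_r^p\le C\mathcal E^p+CU(s)$ by \eqref{eq:rho2}. Combining \eqref{eq:step2}--\eqref{eq:w} gives $U(t)\le C\mathcal E^p+C\int_0^tU(s)\dd s$, and so $U(T)\le C\mathcal E^p$. Since $v-v^n=\rho+(u^n-v^n)$, the bounds \eqref{eq:main1} and \eqref{eq:main2} follow from \eqref{eq:rho1} and \eqref{eq:rho2}.

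Finally, the multilinear interpolation of a lattice function $z$ is $\tilde z=\int_{[-1/2,1/2]^d}z(\cdot+hx)\dd x$. Hence $\norm{u-\tilde z}_\ell\le\norm{u-z}_\ell+C\omega_\ell(u)$ for every $u$. Proposition \ref{prop:reg} now gives the assertion on the interpolation.\qed

\section{Lower Bounds, Proof of Theorem \ref{thm:lower}}

Part (i) is of a classical type, cf.\ \cite{DG}, and part (iv) is elementary. For (ii) and (iii) we use a noise that the lattice does not see. The drift lifts the exact solution until negative values become polynomially rare in $n$, and this takes $\sqrt{\log n}$ standard deviations. The mechanism is the entropic repulsion known from random surfaces \cite{BEF}.

\medskip
\textbf{Step 1: (Parts (i) and (iv))} In (i), the covariance of $v(T)$ is diagonal in the cosine basis. Its $j$th eigenvalue, $j\ge1$, is $(1-e^{-2\pi^2j^2T})/(2\pi^2j^2)\ge c^2(\pi j)^{-2}$. The numbers $(\pi j)^{-2}$ are the corresponding eigenvalues for $B-\int_0^1B$, where $B$ is a Brownian motion. So $v(T)$ has the law of $c(B-\int_0^1B)$ plus an independent centered Gaussian process.

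Both $v^n(T)$ and its interpolation lie in the space of functions that are affine on each of the $n$ intervals $(kh,kh+h/2)$. By Jensen's inequality, the expected distance of $v(T)$ from this space is at least that of $cB$. On these intervals, the uniform distances of $B$ from the affine functions dominate independent variables $c\sqrt h\abs{N_k}$ with $N_k$ standard normal, as one sees from a second difference. The $L^1$-distances have mean $ch^{3/2}$ each, by scaling. This proves (i).

For (iv), take $\phi_1(\xi)=\operatorname{dist}(\xi_1,h\Z)$. Then $v^n=0$ and $\int_Dv(T)=Th/4$.

\medskip
\textbf{Step 2: (A noise below the grid scale)} With (iii) in mind, we prove (ii) for $b_1=b(\xi)$, where $b$ is any Lipschitz function that is not identically zero. Constants may depend on $b$. Fix $e\in C_c^\infty((0,\frac12)^d)$ with $\int e=0$ and $\int e^2=1$. The functions $e_k=h^{-d/2}e(\cdot/h-k)$, $k\in\{0,\dots,n-1\}^d$, are orthonormal in $H$ and have disjoint supports. Let $R_1=R^{(n)}$, where
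\[
R^{(n)}f=h^{\frac d2-\frac d\kappa}\sum_k\langle f,e_k\rangle e_k.
\]
Since $\kappa\ge2$, we have $\norm{R^{(n)}f}_\kappa^\kappa=\norm e_\kappa^\kappa\sum_k\abs{\langle f,e_k\rangle}^\kappa\le\norm e_\kappa^\kappa\norm f_2^\kappa$. So \eqref{A4} holds uniformly in $n$. Each $e_k$ has mean zero and is supported in one cell, hence $P_nR^{(n)}=0$. Thus $v^n=0$ for both choices of $\phi_1$.

Let $\tau=h^2$ and let $n$ be so large that $\tau\le T/2$. For $t\ge\tau$, the Gaussian field
\[
N_t=\int_{t-\tau}^tS(t-s)\,bR_1\dd W_1(s)
\]
is independent of $\mathcal F_{t-\tau}$. Its variance $\varsigma(\xi)^2$ does not depend on $t$, and $\varsigma^2\le C\int_0^\tau s^{\alpha-1}\dd s\le Ch^{2\alpha}$ by \eqref{eq:heat} and \eqref{A4}. For large $n$,
\[
\sum_k\norm{be_k}_2^2\ge cn^d,\qquad\sum_k\norm{\nabla(be_k)}_2^2\le Cn^dh^{-2}.
\]
Integrating $\norm{S(s)u}_2^2\ge\norm u_2^2-2s\norm{\nabla u}_2^2$ up to a small multiple of $h^2$ gives
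\[
\int_D\varsigma^2\dd\xi=h^{d-\frac{2d}\kappa}\sum_k\int_0^\tau\norm{S(s)(be_k)}_2^2\dd s\ge ch^{2\alpha}.
\]
Hence there is $c_1\in(0,1]$ such that $D'=\{\xi\in D:\varsigma(\xi)\ge c_1h^\alpha\}$ has measure at least $c_1$. If $\phi_1=0$, then $v(T,\xi)$ is a centered Gaussian variable with variance at least $\varsigma(\xi)^2$. The first bound in (ii) follows.

\medskip
\textbf{Step 3: (The logarithm)} Now let $\phi_1=\sqrt{v^-}$. Then $v=z+y$, where $z=S\diamond(bR_1)$ is centered Gaussian and $y=S*\sqrt{v^-}\ge0$. The function
\[
\mu(t)=\E\int_Dv(t)=\E\int_Dy(t)=\int_0^t\E\int_D\sqrt{v(s)^-}\dd s
\]
is nonnegative and nondecreasing. Put $M=\mu(T)+h^\alpha$, $Q=Mh^{-\alpha}\ge1$ and $\lambda=4M/c_1$. We must show that $Q^2\ge c\log n$.

For $t\in[\tau,T]$, write $v(t)=U_t+N_t+Y_t$ with
\[
U_t=S(\tau)z(t-\tau)+S(\tau)y(t-\tau),\qquad Y_t=\int_{t-\tau}^tS(t-s)\sqrt{v(s)^-}\dd s\ge0.
\]
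Consider the measure $\PP\otimes\mathrm d\xi$. By symmetry, the first summand of $U_t$ is nonpositive on at least half of $\Omega\times D'$. The second summand is nonnegative with integral $\mu(t-\tau)\le M$, so it exceeds $\lambda$ on a set of measure at most $c_1/4$. Thus $\{U_t\le\lambda\}\cap(\Omega\times D')$ has measure at least $c_1/4$.

For $\xi\in D'$, the event $\{N_t(\xi)\le-2\lambda\}$ is independent of $U_t$ and has probability at least $\exp(-CQ^2)$. It follows that
\[
\E\int_D\sqrt{(U_t+N_t)^-}\ge c\sqrt M\exp(-CQ^2).
\]
Next, $\sqrt{v(t)^-}\ge\sqrt{(U_t+N_t)^-}-\sqrt{Y_t}$. By the Cauchy-Schwarz inequality,
\[
\int_\tau^T\E\int_D\sqrt{Y_t}\dd t\le\Big(T\int_\tau^T\big(\mu(t)-\mu(t-\tau)\big)\dd t\Big)^{1/2}\le h\sqrt{TM}.
\]
Integrating over $t\in[\tau,T]$, we obtain $M\ge\mu(T)\ge c\sqrt M\exp(-CQ^2)-h\sqrt{TM}$. This means
\[
c\exp(-CQ^2)\le\sqrt M+h\sqrt T\le C\sqrt Q\,n^{-\alpha/2}.
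\]
For large $n$ this forces $Q^2\ge c\log n$. Hence $\mu(T)=(Q-1)h^\alpha\ge c\,n^{-\alpha}\sqrt{\log n}$, which proves (ii).

\medskip
\textbf{Step 4: (A single equation)} Let $w_0=2^{-j}$ with probability $2^{-j}$, $j\ge1$. Then $w=w^n=w_0$ at all times. Take the bounded Lipschitz function
\[
b_1(\xi,v,w)=\big(\min\{\xi_1-w,\,2w-\xi_1\}\big)^+.
\]
On $\{w_0=2^{-j}\}$ it is a fixed function $b^{(j)}$ of $\xi$ that vanishes outside the slab $D_j=\{2^{-j}<\xi_1<2^{1-j}\}$. Let $c^{(j)}$ be the constant in the last bound of Step 3 for $b=b^{(j)}$. Choose an increasing sequence of multiples $n_j$ of $2^j$, so large that this bound holds for $n=n_j$ and that $2^{-j}c^{(j)}\eps_{n_j}\ge j\,a_{n_j}$. Set
\[
R_1=\sum_j1_{D_j}R^{(n_j)}1_{D_j}.
\]
The slabs are disjoint and $\kappa\ge2$, so \eqref{A4} still holds. For $n=n_j$, each $e_k$ is supported either in $D_j$ or outside it, and $b^{(j)}([\cdot])$ vanishes outside $D_j$. Therefore $b^{(j)}R_1=b^{(j)}R^{(n)}$ and $b^{(j)}([\cdot])P_nR_1=0$. Conditionally on $\{w_0=2^{-j}\}$ we are in the situation of Step 3, so
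\[
\E\norm{v(T)-v^{n_j}(T)}_1\ge2^{-j}c^{(j)}\eps_{n_j}\ge j\,a_{n_j}.
\]
This proves (iii).\qed

\section{Applications}

\textbf{Trace Class Noise on an Interval:} In \cite{SS15}, $d=1$, the coefficients satisfy Assumption \ref{assum:coeff} and \eqref{P}, and $R_j$ has a kernel $q_j\in H^{\theta_j}((0,1)^2)$ with $\theta_1>\frac12$ and $\theta_2\ge1$. Regard the kernels as $H$-valued functions of $\xi$. Then $q_1$ is H\"older continuous by the Sobolev embedding, and $q_2\in H^1(0,1;H)$. So Assumption \ref{assum:noise} holds with $\kappa=\infty$ and $r=2$. Since $\phi_1(X)$ is square integrable and $\sigma R_1$ is Hilbert-Schmidt, $v\in L^2(0,T;H^1)$, and $X$ is the variational solution considered there. Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:SS}
Under the hypotheses of the main theorem of \cite{SS15}, the scheme \eqref{eq:scheme} satisfies, for all $p<\infty$,
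\[
\E\Big[\sup_{t\le T}\norm{X(t)-X^n(t)}_2^p\Big]^{1/p}\le C\big(n^{-1}+\norm{I^n_2}_{L^p(\Omega)}\big).
\]
The right-hand side is $O(n^{-1})$ if $v_0\in L^p(\Omega;H^1)$ and $X^n(0)=X_0([\cdot])$.
\end{cor}

\begin{rem}
The scheme of \cite{SS15} differs from \eqref{eq:scheme} in two details. Its Neumann condition is one-sided rather than centered, and it averages the kernels in both variables. The second change is covered by our proof. Replace $P_nq_j$ in \eqref{eq:scheme} by any even $H$-valued lattice functions $q_j^n$ bounded by $L$. This affects only the two noise terms estimated in Step 3 of Section 5. The kernel of the integrand of $\eta$ becomes
\[
P_n\big((\sigma-\sigma^n)(q_1+q_1^n-P_nq_1)\big)+P_n\big(\sigma(P_nq_1-q_1^n)\big),
\]
and $q_2^n$ replaces $P_nq_2$ in the estimate for $w$. So Corollary \ref{cor:SS} holds with the extra term $C\sum_j\norm{q_j^n-P_nq_j}_2$. For the doubly averaged kernels, with the node $0$ given the kernel of its neighbor, this term is $O(n^{-\min\{\theta_1,1\}})$.
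\end{rem}

\textbf{The FitzHugh-Nagumo System with White Noise:} On the unit interval, consider
\[
\mathrm dv=\big[\partial_\xi^2v+v-\tfrac13v^3-w\big]\dd t+b(v)\dd W_1,\qquad\mathrm dw=0.08\,(v-0.8w+0.7)\dd t,
\]
with any Lipschitz function $b$. In \cite[Section 6]{SS15} the white noise, there additive, had to be replaced by a noise with a smooth kernel. Theorem \ref{thm:main} applies directly, with $\kappa=2$ and $r=3$.

\begin{cor}
Let $X_0\in C^{1/2}$ and $X^n(0)=X_0([\cdot])$. For all $p<\infty$,
\[
\E\Big[\sup_{t\le T}\norm{X-X^n}_2^p\Big]^{1/p}\le\frac C{\sqrt n},\qquad\E\Big[\sup_{t\le T}\norm{v-v^n}_\infty^p\Big]^{1/p}\le C\sqrt{\frac{\log n}n}.
\]
The same bounds hold for the Allen-Cahn equation with multiplicative white noise, and with any polynomial of odd degree and negative leading coefficient in place of the cubic.
\end{cor}

\textbf{Equations with Reflection:} The constant in \eqref{eq:main1} does not depend on the monotone part of the drift, so the bound survives penalization. Consider the scalar equation with Lipschitz $\phi_1$ and $b_1$, noise satisfying \eqref{A4}, and $0\le v_0\in C^\alpha$. Let $v_N$ be the solution with drift $\phi_1+Nv^-$. Let $\bar v^n$ solve the lattice system with drift $\phi_1$, initial value $v_0([\cdot])$ and each nodal value reflected at $0$.

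\begin{cor}
As $N\to\infty$, $v_N$ converges in $L^p(\Omega;C([0,T]\times\bar D))$ to a solution $\bar v$ of the reflected equation. That is, $\bar v\ge0$, and its equation holds with an additional nonnegative measure carried by $\{\bar v=0\}$, as in \cite{NP,DP}. For all $p<\infty$,
\[
\E\Big[\sup_{t\le T}\norm{\bar v(t)-\bar v^n(t)}_\infty^p\Big]^{1/p}\le C\eps_n.
\]
\end{cor}
\begin{proof}
Let $v_N^n$ be the lattice approximation of $v_N$. By \eqref{eq:main1}, the two are within $C\eps_n$ of each other in the norm of the statement, uniformly in $N$. For a finite dimensional equation with Lipschitz coefficients in a convex domain, the penalized solutions converge to the normally reflected solution in $L^p(\Omega;C([0,T]))$, see \cite{Slo}. Thus $v_N^n\to\bar v^n$ for each fixed $n$. Since $\eps_n\to0$, the sequence $(v_N)$ is Cauchy, and its limit $\bar v$ satisfies the stated bound. In particular $\bar v\ge0$.

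By Lemma \ref{lem:fact}, along a subsequence both $v_N$ and its stochastic convolution converge uniformly, almost surely. The weak form of the equation then shows that the measures $Nv_N^-\dd\xi\dd t$ have bounded mass and converge weakly. Their limit vanishes on the open set $\{\bar v>0\}$.
\end{proof}

For white noise this gives the rate $\sqrt{(\log n)/n}$ for the Neumann version of the scheme in \cite{Zhang}.

\end{document}
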